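# Commitment from Segments: The Optimal Two-Period Sale of a Durable Good

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller has two periods to sell one good to a buyer whose value is drawn from a continuum. She may use any mechanism in the first period, but cannot commit to what she does in the second. Doval and Skreta (2022) showed that posted prices can be suboptimal and left the optimal mechanism open. I solve the problem for every regular prior and every discount factor. The optimum rations the good along a geometric staircase, and it uses isoprofit distributions to spread low-value buyers across second-period market segments. The maximal revenue is characterized by a one-dimensional Bellman equation. For uniform values and discount factors up to one half, the solution has a closed form.

## 1. Introduction

**Motivation.** A durable-good monopolist who fails to sell today is tempted to cut her price tomorrow, and buyers anticipate this (Coase, 1972; Bulow, 1982). Can a cleverer selling procedure help? Skreta (2006) shows that it cannot if the seller observes the buyer's messages: posted prices are optimal.

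Doval and Skreta (2022) allow the mechanism to keep the buyer's message private and release only a noisy signal. The seller then designs her own future information. Their running application is a two-period sale, and with a continuum of values they show that a form of rationing can beat the best posted prices. They formulate the seller's program but do not solve it.

This paper solves it, using an idea from Kartik and Zhong (2023). In their static model with a fully informed buyer, the seller's profit from ignoring her information is the only obstacle to implementing a feasible, individually rational payoff pair. They prove this by splitting the market into *isoprofit distributions*, under which she is indifferent among all prices in the support. I apply that construction to the second-period seller. The new difficulty is that the segments must be elicited from a buyer who knows that they determine his future price.

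**Summary of results.** Let $\delta$ be the discount factor and $\beta=1-\delta$. A *staircase* is a sequence of prices $p_0\le p_1\le\cdots$. A buyer with value in $[p_k,p_{k+1})$ gets the good in period 1 with probability $1-\beta^k$, and otherwise buys it in period 2 at price $p_k$.

Theorem 1 says that the maximal revenue is that of the best lottery over staircases, subject to one family of constraints: the second-period seller must not gain by capping all her prices at a common level. Theorem 2 constructs a mechanism that attains this revenue. Theorem 3 shows that when the lowest value is zero, every optimal mechanism rations, at every discount factor.

The table shows the optimum for values uniform on $[0,1]$ and $\delta=1/2$.

| Value | Probability of sale in period 1 | Price if sold | Period-2 price |
|---|---|---|---|
| below 0.381 | 0 | – | random, above his value |
| 0.381 to 0.518 | 0 | – | 0.381 |
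| 0.518 to 0.596 | 1/2 | 0.381 | 0.518 |
| 0.596 to 0.641 | 3/4 | 0.427 | 0.596 |
| ⋮ | ⋮ | ⋮ | ⋮ |
| above 0.702 | 1 | 0.477 | – |

Revenue is $0.2385$, compared with $0.225$ under posted prices and $0.25$ under commitment. More than half of the loss from limited commitment is recovered.

**Related literature.** The model is that of Doval and Skreta (2022), who build on Bester and Strausz (2001, 2007). They establish their improvement on posted prices for a sufficiently patient seller. I know of no earlier characterization of the optimal revenue or mechanism, even for uniform values.

Rationing by a durable-good monopolist was studied by Denicolò and Garella (1999). With binary values and an infinite horizon, Doval and Skreta (2024) show that posted prices remain optimal. Lomys and Yamashita (2022) and Brzustowski, Georgiadis-Harris, and Szentes (2023) study long horizons with devices that retain information across periods.

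Because cost is constant here, the isoprofit distributions I use are the extremal markets of Bergemann, Brooks, and Morris (2015). In that paper and in Kartik and Zhong (2023), the designer faces no reporting constraints. Representing a menu by its marginal prices is standard (Wilson, 1993).

Section 2 gives the model, Section 3 the main results, and Section 4 the uniform case and the limits of the analysis. Proofs are in the Appendices.

## 2. Model

### 2.1. Primitives

Seller owns one unit of a good and values it at zero. Buyer privately knows his value $\theta\in\Theta=[\theta_L,\theta_H]$, where $0\le\theta_L<\theta_H$. The prior $F$ has a continuous, positive density $f$. Both players have quasilinear payoffs and discount factor $\delta\in(0,1)$. Write
$$\beta=1-\delta,\qquad D=1-F,\qquad R(p)=pD(p).$$

The prior is *regular*: $\varphi(\theta)=\theta-D(\theta)/f(\theta)$ is strictly increasing. So $R$ has a unique maximizer $\theta^*$. I assume $\theta^*>\theta_L$, since otherwise selling to everyone at once earns the commitment revenue.

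The elasticity $\eta(p)=pf(p)/D(p)$ equals $p/(p-\varphi(p))$, and $R'=D(1-\eta)$. Because $\varphi$ is negative and increasing below $\theta^*$,
$$\eta\text{ is nondecreasing on }[\theta_L,\theta^*].\tag{1}$$
Hence $R'$ is positive and strictly decreasing below $\theta^*$. It is negative above $\theta^*$.

The game is as follows.

1. Seller offers a mechanism. It maps each input message to a lottery over a public signal, a sale decision, and a payment.
2. Buyer either declines or sends a message. Seller sees whether he participates and the mechanism's outcome, but not the message. A sale ends the game.
3. If the good is unsold, Seller updates her belief and posts a possibly random price. Buyer accepts or rejects.

Restricting period 2 to prices is without loss. Any last-period mechanism gives Buyer utility $v_0+\mathbb E(\theta-p)^+$ for some $v_0\ge0$ and some random price $p$. Posting that price instead earns Seller at least $v_0$ more. So an optimal mechanism has $v_0=0$ and can be replaced by the price.

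### 2.2. Equilibria and Plans

Let $V$ be the supremum of Seller's discounted revenue over all first-period mechanisms and all perfect Bayesian continuation equilibria.

A *plan* specifies three things for each type $r$: a probability $q(r)$ of sale in period 1, an expected first-period payment $t(r)$, and a measure $m(r,\cdot)$ of mass $1-q(r)$ over second-period prices. Type $\theta$ who imitates $r$ obtains
$$U(r,\theta)=\theta q(r)-t(r)+\delta\int(\theta-p)^+m(r,dp).$$

Every equilibrium induces a plan satisfying
$$U(\theta):=U(\theta,\theta)\ge U(r,\theta)\quad\text{and}\quad U(\theta)\ge0\qquad\text{for all }r,\theta.\tag{IC, IR}$$
Seller can always undercut slightly, so an indifferent Buyer almost surely accepts a positive second-period price. Revenue is therefore
$$\Pi=\int\Big[t(r)+\delta\int_{[0,r]}p\,m(r,dp)\Big]dF(r).$$

One deviation open to the second-period Seller is to replace every price $p$ by $\min\{p,z\}$. Her loss from this *cap* is
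$$C_z=\int\!\!\int_{[0,r]}(p-z)^+m(r,dp)\,dF(r)-z\int_z^{\theta_H}m\big(r,(r,\infty)\big)\,dF(r).$$
In equilibrium, $C_z\ge0$ for every $z\in\Theta$.

### 2.3. Staircases and Schedules

A *staircase* is a nondecreasing sequence $\mathbf p=(p_0,p_1,\dots)$ in $\Theta$. It defines a menu with options $k=0,1,\dots,\infty$. Option $k$ delivers the good in period 1 with probability $1-\beta^k$, for an expected payment of $\delta\sum_{j<k}\beta^jp_j$. If it does not deliver, the price $p_k$ follows. Type $\theta$'s utility from option $k$ is
$$\delta\sum_{j<k}\beta^j(\theta-p_j)+\delta\beta^k(\theta-p_k)^+ .$$
So option $k$ is optimal on $[p_k,p_{k+1})$, option $0$ below $p_0$, and option $\infty$ from $\sup_kp_k$ upward. The resulting plan satisfies (IC, IR). Its revenue and its loss from a cap at $z$ are
$$J(\mathbf p)=\delta\sum_{k\ge0}\beta^kR(p_k),$$
$$S_z(\mathbf p)=\sum_{k\ge0}\beta^k(p_k-z)^+\big[D(p_k)-D(p_{k+1})\big]-z\big[D(z)-D(p_0)\big]^+ .$$
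Posted prices correspond to staircases of the form $(a,b,b,\dots)$.

A *schedule* is a nondecreasing map $P:[0,1)\to\Theta$. Let $g(u)=\delta+\beta u$. A schedule induces a lottery over staircases: draw $u$ uniformly from $[0,\delta)$ and set $p_k=P(g^k(u))$, where $g^k$ is the $k$th iterate. Define
$$B(u)=D(P(u))-D(P(g(u))),\qquad w(u)=P(u)B(u),$$
$$N(z)=\int_0^\delta\big[D(z)-D(P(u))\big]^+du .$$
The map $g^k$ takes $[0,\delta)$ onto $[1-\beta^k,1-\beta^{k+1})$ with slope $\beta^k$. The induced lottery therefore has
$$\mathbb EJ=\int_0^1R(P(u))\,du,\qquad \delta\,\mathbb ES_z=\int_0^1(P(u)-z)^+B(u)\,du-zN(z).\tag{2}$$

## 3. Main Results

### 3.1. Seller's Maximal Revenue

Consider the following program over lotteries on staircases:
$$\max\ \mathbb EJ\quad\text{subject to}\quad \mathbb ES_z\ge0\ \text{ for all }z\in[\theta_L,\theta^*].\tag{P}$$
For a finite nonnegative measure $\Lambda$ on $[\theta_L,\theta^*]$, let $W_\Lambda$ be the unique continuous solution of
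$$W(p)=\delta R(p)+\max_{p'\in[p,\theta_H]}\Big\{\big[D(p)-D(p')\big]\int(p-z)^+\Lambda(dz)+\beta W(p')\Big\}.$$

**Theorem 1.** *$V$ is attained and equals the value of* (P). *Moreover,*
$$V=\min_\Lambda\max_{p\in\Theta}\Big\{W_\Lambda(p)-\int z\big[D(z)-D(p)\big]^+\Lambda(dz)\Big\}.$$

**Proof.** See Appendix A.

The two-period problem thus reduces to an infinite-horizon one with discount factor $1-\delta$.

To see why staircases arise, note that high second-period prices are credible only if high types are still in the market to pay them. Those types must be compensated in period 1. A cash rebate fails, because low types would take it and never buy. The compensation has to come as a chance to buy early at a discount.

Option $k+1$ provides exactly this. It converts option $k$'s delayed purchase, which has discounted probability $\delta\beta^k$, into an immediate purchase at the same price. That leaves probability $\beta^{k+1}$ for a new delayed purchase at a higher price. The proof shows that no other way of delivering the same discounted allocation makes caps less attractive.

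### 3.2. An Optimal Mechanism

Program (P) rules out only caps applied to all segments at once. Seller, however, can deviate segment by segment. Isoprofit distributions close this gap.

Consider a segment with a mass $B$ of buyers at price $P$, and let $w=PB$. Adding lower values $s<P$ with density $w/s^2$ makes every lower price earn exactly $w$. This is an isoprofit tail. It measures the segment's capacity to absorb non-buyers without provoking a price cut.

Given a schedule, the total capacity at values above $z>0$ is proportional to
$$K(z)=\int_0^1w(u)\Big(\frac1z-\frac1{P(u)}\Big)^+du,$$
where the integrand is zero if $P(u)=0$. On the same scale, the mass of non-buyers above $z$ is $N(z)$. By (2), the constraint in (P) says precisely that $N(z)\le K(z)$. So each non-buyer $\theta$ can be placed at the level $s(\theta)\ge\theta$ defined by
$$K(s(\theta))=N(\theta).$$

**The mechanism.** After report $\theta$, let $Q$ be the length of $\{u:P(u)\le\theta\}$, and let $q=(Q-\delta)^+/\beta$.

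1. With probability $q$, sell at the price $\frac1q\int_0^qP(u)\,du$.
2. With probability $(Q-q)/\delta$, do not sell, and announce a signal $u$ drawn uniformly from $(q,Q)$.
3. With the remaining probability $(1-Q/\delta)^+$, do not sell, and announce a signal $u$ drawn with density proportional to $w(u)\mathbf 1\{P(u)>s(\theta)\}$.

No payment is made without a sale. Seller is not told whether a signal came from case 2 or case 3.

**Theorem 2.** *Program* (P) *has a solution induced by a schedule $P$. For any such schedule, the mechanism has a continuation equilibrium with revenue $V$ in which Buyer reports truthfully and Seller charges $P(u)$ after signal $u$.*

**Proof.** See Appendix A.

The delicate point is that a high type might pose as a non-buyer, hoping for a cheap segment. Case 3 weights segments by their revenue $w(u)$. Regularity implies that, at the optimum, $w$ is nondecreasing on $[0,\delta)$. Non-buyers are therefore tilted toward expensive segments, and the deviation does not pay.

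### 3.3. Rationing

**Theorem 3.** *Suppose $\theta_L=0$. For every $\delta\in(0,1)$, every equilibrium with revenue $V$ has $0<q(\theta)<1$ for a positive measure of types. In particular, posted prices are strictly suboptimal.*

**Proof.** See Appendix B.

Under posted prices, the second-period price is an interior optimum. Raising it slightly creates only a second-order temptation to deviate, while it increases total revenue to first order. A little rationing is enough to remove the temptation.

## 4. Discussion

### 4.1. Uniform Values

Let $F$ be uniform on $[0,1]$ and put $\kappa=\delta/\beta$. Let $\omega$ be the unique root in $(0,1/3)$ of
$$(1-\omega)(1-3\omega)=\kappa\omega^2+\kappa^2\omega^3(1-\omega),\tag{3}$$
and let $\Delta=2(1-\omega)^2+\kappa\omega+\kappa^2\omega^3$.

**Proposition 1.** *If $\delta\le1/2$, then*
$$V=\frac14-\frac{\delta\,\omega(1-2\omega)}{4\Delta}.$$
*Program* (P) *is solved by the single staircase $p_k=p_\infty-(p_\infty-p_0)(\omega/\beta)^k$, where*
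$$p_0=\frac12-\frac{\omega\,[2(1-\omega)^2+\kappa\omega^2]}{2\Delta},\qquad p_\infty=\frac12+\frac{\delta\omega(1-\omega+\kappa\omega^2)}{2\Delta(\beta-\omega)}.$$

**Proof.** See Appendix C.

The staircase has infinitely many distinct steps. As $\delta\to0$, it tends to $p_k=\frac12-\frac16 3^{-k}$, and $V=\frac14-\frac\delta{32}+O(\delta^2)$. The best posted prices earn $\frac{(2-\delta)^2}{4(4-3\delta)}=\frac14-\frac\delta{16}+O(\delta^2)$.

The lottery in (P) cannot be dropped in general.

**Proposition 2.** *If $\delta$ is close enough to $1$, no single staircase solves* (P).

**Proof.** See Appendix D.

### 4.2. Scope

As usual in mechanism design, Seller selects the continuation equilibrium. The mechanism relies on indifferences, and I do not claim unique implementation.

The upper bound in Lemma 1 does not use regularity. I do not know whether it is attained for irregular priors. Horizons longer than two periods also remain open.

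# Appendices

Throughout, $\rho_x(p)=p\,[D(p)-x]$. With $x=D(p_1)$, combining the $k=0$ summand of $S_z$ with its last term gives
$$S_z(\mathbf p)=\big[\rho_x(p_0)-\rho_x(z)\big]\mathbf 1\{z<p_0\}+\sum_{k\ge1}\beta^k(p_k-z)^+\big[D(p_k)-D(p_{k+1})\big].\tag{4}$$

## A. Proof of Theorems 1 and 2

The proof has four lemmas. Let $\hat V$ be the value of (P), and let $L_\Lambda=J+\int S_z\,\Lambda(dz)$.

**Lemma 1.** *For every plan satisfying* (IC, IR), *there is a schedule whose lottery has $\mathbb EJ\ge\Pi$ and $\mathbb ES_z\ge C_z$ for all $z\in\Theta$.*

**Proof.** *Step 1: the schedule.* Let $Q(r)=q(r)+\delta m(r,[0,r])$. This is the right derivative at $r$ of the convex function $U(r,\cdot)$. By (IC), $U(\theta)\ge U(r)+Q(r)(\theta-r)$ for all $\theta$ and $r$. So $Q$ is nondecreasing, and $U$ is its integral up to a constant. Put
$$P(u)=\inf\{\theta\in\Theta:Q(\theta)>u\},\qquad\inf\emptyset=\theta_H .$$
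For all but countably many $r$, $Q(r)$ is the length of $\{u:P(u)\le r\}$. I consider only such $r$. We have
$$U(\theta)=U(\theta_L)+\int_0^1(\theta-P(u))^+du .$$
Type $r$'s discounted payment is $rQ(r)-U(r)=\int_0^{Q(r)}P(u)\,du-U(\theta_L)$. Integrating over $r$ and using (IR) and (2) gives $\Pi\le\mathbb EJ$.

*Step 2: second-period buyers.* Fix $r$, and write $Q=Q(r)$, $\mu=m(r,[0,r])$, and
$$H(z)=\delta\int_{[0,r]}(p-z)^+m(r,dp).$$
For $z\le r$, direct calculation gives $U(r,z)=U(r)-(r-z)Q+H(z)$. So $U(z)\ge U(r,z)$ becomes
$$H(z)\le\int_0^Q(P(u)-z)^+du.\tag{5}$$
For $z>r$, (5) holds because $H(z)=0$.

Since $q(r)+\mu\le1$, we have $Q\le\delta+\beta q(r)$. Hence $q(r)\ge\hat q:=(Q-\delta)^+/\beta$, and $\delta\mu\le Q-\hat q$. I claim that
$$H(z)\le\int_{\hat q}^Q(P(u)-z)^+du.\tag{6}$$
If $\hat q=1$, then $\mu=0$ and the claim is trivial. Otherwise put $z'=\max\{z,P(\hat q)\}$. Use $(p-z)^+\le(z'-z)+(p-z')^+$ and apply (5) at $z'$:
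$$H(z)\le(Q-\hat q)(z'-z)+\int_{\hat q}^Q(P(u)-z')^+du=\int_{\hat q}^Q(P(u)-z)^+du .$$

*Step 3: non-buyers.* We have
$$\delta\,m(r,(r,\infty))=\delta-Q+\beta q(r)\ge(\delta-Q)^+.\tag{7}$$

*Step 4: aggregation.* Up to null sets, $(\hat q,Q)$ is the set $\{u:P(u)\le r<P(g(u))\}$. Also, $(\delta-Q)^+$ is the length of $\{u<\delta:P(u)>r\}$. Integrate (6) over all $r$, and (7) over $r\ge z$. By Fubini's theorem and (2),
$$\delta C_z\le\int_0^1(P(u)-z)^+B(u)\,du-zN(z)=\delta\,\mathbb ES_z.\qquad∎$$

**Lemma 2.** *Program* (P) *has a solution induced by a schedule, and $\hat V=\min_\Lambda\max_{\mathbf p}L_\Lambda(\mathbf p)$. For a minimizing $\Lambda$, every solution of* (P) *is concentrated on maximizers of $L_\Lambda$.*

**Proof.** The set of staircases is compact in the product topology, and $J$ and $S$ are jointly continuous in $(z,\mathbf p)$.

For $b\in(\theta^*,\theta_H)$, the staircase $(\theta^*,b,\theta_H,\theta_H,\dots)$ has
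$$S_z=R(\theta^*)-R(z)+\big[\beta(b-z)-(\theta^*-z)\big]D(b),\qquad z\le\theta^* .$$
Let $b\to\theta_H$. The bracket is positive on a fixed neighborhood of $z=\theta^*$. Outside that neighborhood, $R(\theta^*)-R(z)$ is bounded away from zero while $D(b)\to0$. So for some $b$, $S_z>0$ on all of $[\theta_L,\theta^*]$.

Thus (P) is feasible, and it has a solution by weak compactness. It is a linear program whose constraint takes values in $C[\theta_L,\theta^*]$ and holds strictly at some point. Under this Slater condition, the Lagrangian dual has the same value and attains its minimum (Luenberger, 1969, §8.6). This gives the formula for $\hat V$. Any solution satisfies $\mathbb EL_\Lambda\ge\mathbb EJ=\max L_\Lambda$, which gives the last claim.

Finally, take any solution and mix the plans of Section 2.3 according to it. The mixture satisfies (IC, IR), with $\Pi=\hat V$ and $C_z=\mathbb ES_z$. Lemma 1 turns it into a schedule that solves (P). ∎

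**Lemma 3.** *Suppose the schedule $P$ solves* (P). *Then:*

- *(a) $P(u)\le\theta^*$ for almost every $u<\delta$.*
- *(b) For almost every $u\in[0,1)$, $p\,[D(p)-D(P(g(u)))]\le w(u)$ for all $p\in[P(u),\theta_H]$.*
- *(c) $w$ is nondecreasing on a full-measure subset of $[0,\delta)$.*

**Proof.** Fix a minimizing $\Lambda$. For almost every $u<\delta$, the staircase starting from $u$ maximizes $L_\Lambda$. Consider such a staircase and put $x=D(p_1)$. By (4), $p_0$ maximizes
$$G(p)=\delta R(p)+\int_{z<p}\big[\rho_x(p)-\rho_x(z)\big]\Lambda(dz)\qquad\text{on }[\theta_L,p_1].\tag{8}$$

(a) If $p_0>\theta^*$, then $R(\theta^*)>R(p_0)$ and $\rho_x(\theta^*)>\rho_x(p_0)$. Since $\Lambda$ is supported on $[\theta_L,\theta^*]$, this gives $G(\theta^*)>G(p_0)$, a contradiction.

(b) Fix $k$ and write $\rho=\rho_{D(p_{k+1})}$. Above $p_{k+1}$, $\rho\le0$. Let $\hat p$ maximize $\rho$ on $[p_k,p_{k+1}]$, and suppose $\rho(\hat p)>\rho(p_k)$. Replace $p_k$ by $\hat p$. Because $R(p)=\rho(p)+pD(p_{k+1})$, $J$ rises strictly. No $S_z$ falls:

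- If $k\ge1$, the $k$th summand is $\beta^k(1-z/p)^+\rho(p)$ evaluated at the $k$th price, so it weakly rises. The preceding summand weakly rises because $D(\hat p)<D(p_k)$.
- If $k=0$, the first term of (4) rises when $z<p_0$. It moves from $0$ to $\rho(\hat p)-\rho(z)\ge0$ when $p_0\le z<\hat p$. Otherwise it stays $0$.

This contradicts maximality. The points $g^k(u)$ so covered exhaust $[0,1)$ up to a null set.

(c) Take $u<u'<\delta$ whose staircases both maximize $L_\Lambda$. Write
$$a=P(u),\quad b=P(u'),\quad x=D(P(g(u))),\quad x'=D(P(g(u'))).$$
Then $x'\le x$, so $w(u)\le w(u')$ if $a=b$.

Suppose $a<b$. Since $b\le P(g(u))$, it is feasible to raise $a$ in (8). It is also feasible to lower $b$. Put $\ell=\Lambda([\theta_L,a])$ and $\ell'=\Lambda([\theta_L,b))$, so $\ell\le\ell'$. The one-sided first-order conditions are
$$\delta R'(a)+\ell\,[R'(a)-x]\le0\le\delta R'(b)+\ell'\,[R'(b)-x'].\tag{9}$$
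As $a<b\le\theta^*$, we have $R'(a)>0$, and so $\ell>0$. By (9) and (1),
$$\frac{x'}{D(b)}\le\Big(1+\frac\delta{\ell'}\Big)(1-\eta(b))\le\Big(1+\frac\delta\ell\Big)(1-\eta(a))\le\frac x{D(a)}\le1 .$$
Therefore
$$w(u')=R(b)\Big[1-\frac{x'}{D(b)}\Big]\ge R(a)\Big[1-\frac x{D(a)}\Big]=w(u).\qquad∎$$

**Lemma 4.** *Suppose the schedule $P$ solves* (P). *The mechanism of Section 3.2 is well defined. Truthful reporting and the prices $P(u)$ form a continuation equilibrium with revenue $\hat V$.*

**Proof.** *Step 1: placing non-buyers.* For positive $z\in\Theta$ we have $N(z)\le K(z)$. For $z\le\theta^*$ this is the constraint in (P). For larger $z$, Lemma 3(a) gives $N(z)=0$.

Case 3 arises for report $\theta$ exactly when $N(\theta)>0$. If it never arises, skip this step. Otherwise $w$ is not almost everywhere zero. Put $M(s)=\int_0^1w(u)\mathbf 1\{P(u)>s\}\,du$, so that
$$K(z)=\int_z^\infty M(s)\,s^{-2}\,ds .$$
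Then $K$ is continuous, $K(0+)=\infty$, $K(\theta_H)=0$, and $K$ is strictly decreasing where positive. So whenever $N(\theta)>0$, the level $s(\theta)$ is well defined, $s(\theta)\ge\theta$, and $M(s(\theta))>0$.

From now on, multiply all probabilities by $\delta$. The types in case 3 then have measure $(\delta-Q(\theta))^+dF(\theta)$, whose tail is the continuous function $N$. Hence $s(\theta)$ has tail $\min\{K(z),N(\theta_L)\}$, and so has density at most $M(s)/s^2$. Given $s$, the signal has density $w(u)\mathbf 1\{P(u)>s\}/M(s)$. The joint density of $(s,u)$ in case 3 is thus at most
$$w(u)\,s^{-2}\,\mathbf 1\{s<P(u)\}.\tag{10}$$

*Step 2: Seller's incentives.* For almost every signal $u$, the posterior is proportional to the sum of two measures. Case 2 contributes $F$ restricted to $[P(u),P(g(u)))$, with mass $B(u)$. Case 3 contributes types with $\theta\le s(\theta)<P(u)$.

So price $P(u)$ earns $w(u)$. By Lemma 3(b), no higher price earns more. By (10), a price $z\in(0,P(u))$ earns at most
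$$z\Big[B(u)+w(u)\Big(\frac1z-\frac1{P(u)}\Big)\Big]=w(u).$$
On the remaining signals, which have probability zero, let Seller believe that $\theta=P(u)$. If Buyer declines to participate, let her believe that $\theta=\theta_H$ and charge $\theta_H$.

*Step 3: Buyer's incentives.* Consider a report $r$ with associated $Q$ and $q$. Suppose first that $Q<\delta$, and let $h$ be the signal density in case 3. It vanishes below $Q$, because $s(r)\ge r$. By Lemma 3(c), it is nondecreasing on $(Q,\delta)$, up to a null set.

Its distribution function is therefore convex on $[Q,\delta]$, zero at $Q$, and at most one at $\delta$. So $h$ first-order stochastically dominates the uniform distribution on $(Q,\delta)$. Since $(\theta-P(u))^+$ is nonincreasing in $u$, case 3 contributes
$$(\delta-Q)\int(\theta-P(u))^+h(u)\,du\le\int_Q^\delta(\theta-P(u))^+du$$
to the utility of type $\theta$. If $Q\ge\delta$, case 3 contributes nothing. Either way,
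$$U(r,\theta)\le\int_0^q(\theta-P(u))\,du+\int_q^{\max\{Q,\delta\}}(\theta-P(u))^+du\le\int_0^1(\theta-P(u))^+du .$$
Both inequalities are equalities when $r=\theta$. So truthful reporting is optimal and yields nonnegative utility.

Type $\theta$'s discounted payment is $\int_0^{Q(\theta)}P(u)\,du$. Revenue is therefore $\int_0^1R(P(u))\,du=\hat V$. ∎

Lemma 1 gives $V\le\hat V$. Lemmas 2 and 4 show that $\hat V$ is attained, which proves Theorem 2.

The Bellman operator in Section 3.1 is a contraction of modulus $\beta$. By the principle of optimality, the maximum of $L_\Lambda$ over staircases with $p_0=p$ is $W_\Lambda(p)-\int z[D(z)-D(p)]^+\Lambda(dz)$. Lemma 2 now gives the formula in Theorem 1. ∎

## B. Proof of Theorem 3

Suppose an equilibrium with revenue $V$ has $q\in\{0,1\}$ almost everywhere. In the proof of Lemma 1, $Q$ is then at most $\delta$ below some cutoff $b$ and equals $1$ above it. The resulting schedule solves (P), and its staircases have the form $(p_0,b,b,\dots)$. Since $V>0$, we have $b>0$.

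Let $x=D(b)$, and let $a$ maximize $\rho_x$ on $[0,b]$. Because $\rho_x$ vanishes at both endpoints and is positive between them, $a$ is interior and $R'(a)=x$. Hence $a$ is unique and $a\le\theta^*$.

By (4), the constraint at $z=a$ forces $p_0\le a$ almost surely. The staircase $(a,b,b,\dots)$ is feasible, and $J$ increases in $p_0$ below $\theta^*$. So this staircase solves (P), and it maximizes $L_\Lambda$ for a minimizing $\Lambda$.

The right derivative of (8) at $a$ is $\delta x$, so $x=0$. Thus $b=\theta_H$, $a=\theta^*$, and $V=\delta R(\theta^*)$.

Now take $b'$ slightly below $\theta_H$, with corresponding $x'>0$ and $a'$. The staircase $(a',b',b',\dots)$ is feasible. Since $\rho_{x'}(a')\ge\rho_{x'}(\theta^*)$, its revenue is at least
$$\delta R(\theta^*)+x'\big[\beta b'-\delta(\theta^*-a')\big].$$
As $b'\to\theta_H$, $a'\to\theta^*$, so this eventually exceeds $V$. That is a contradiction.

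Finally, at most one type is indifferent about accepting a first-period posted price. Posted prices therefore have $q\in\{0,1\}$ almost everywhere. ∎

## C. Proof of Proposition 1

For now, treat $\omega\in(0,1/2)$ and $n\in\mathbb R$ as free parameters. Put
$$A=(1-\omega)^2+\kappa\omega^2,\quad h=1-\omega+\kappa\omega^2,\quad\lambda=\frac{2\omega}A,\quad\gamma=\frac\omega\beta,\quad z=\frac{1-n(1-\omega)}2 .$$
For any bounded real sequence $\mathbf p$, define $J$ using $R(p)=p(1-p)$, and let
$$\hat S_z(\mathbf p)=\sum_{k\ge0}\beta^k(p_k-z)(p_{k+1}-p_k)-z(p_0-z).$$
This equals $S_z$ for staircases with $p_0\ge z$.

*Step 1: maximizing the Lagrangian.* Let $T(y)=-y^2/A+ny+\beta n^2A/(4\delta)$. Comparing coefficients verifies the identity
$$(1-2z)y-(1+\lambda)y^2+\lambda yy'+\beta T(y')=T(y)-\frac\beta A\Big(y'-\gamma y-\frac{nA}2\Big)^2 .$$
Set $y_k=p_k-z$, sum the identity with weights $\beta^k$, and complete the square in $y_0$. This gives
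$$J+\delta\lambda\hat S_z=\Gamma(\omega,n)-\frac\delta A\Big[\Big(y_0-\frac{hn-\omega}2\Big)^2+\sum_{k\ge0}\beta^{k+1}\Big(y_{k+1}-\gamma y_k-\frac{nA}2\Big)^2\Big],\tag{11}$$
where
$$\Gamma(\omega,n)=\frac14+\frac\delta4\Big[\frac{(hn-\omega)^2}A-(1-2\omega)n^2\Big].$$

*Step 2: choosing the parameters.* Since $h^2-(1-2\omega)A=\omega\Delta$, $\Gamma$ is minimized in $n$ at $n=h/\Delta$. Its value there is $\frac14-\delta\omega(1-2\omega)/(4\Delta)$. The derivative of this expression in $\omega$ vanishes exactly when (3) holds. Fix the root $\omega\in(0,1/3)$ and $n=h/\Delta$. Then $\nabla\Gamma=0$.

Let $\mathbf p^*$ make every square in (11) vanish. Because $\kappa\le1$, we have $\gamma<2/3$. So $y_k$ moves geometrically from $y_0=(1-2\omega)A/(2\Delta)>0$ up to $y_\infty=hA/(2\Delta(1-\gamma))>y_0$. This is the sequence in the proposition.

Since $0<h\le\Delta$, we have $0<n\le1$ and $z\in(0,1/2)$. Since $\kappa\omega<1/3<1-\gamma$,
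$$p_\infty=\frac12+\frac{\kappa\omega n}{2(1-\gamma)}\le1 .$$
So $\mathbf p^*$ is a staircase.

*Step 3: feasibility.* Hold $\mathbf p^*$ fixed and vary $(\omega,n)$. By (11), $\Gamma-J(\mathbf p^*)-\delta\lambda\hat S_z(\mathbf p^*)$ is nonnegative and vanishes at the chosen parameters. Its gradient therefore vanishes there.

We have $\nabla\Gamma=0$, $\partial z/\partial n\ne0$, and $d\lambda/d\omega=2(1-\omega\gamma)/A^2>0$. It follows that $\partial_z\hat S_z(\mathbf p^*)=0$ and $\hat S_z(\mathbf p^*)=0$. As $\hat S_{z'}$ is a monic quadratic in $z'$, it equals $(z'-z)^2$.

Hence $S_{z'}(\mathbf p^*)\ge0$ for $z'\le p_0^*$. For $z'>p_0^*$ the inequality is immediate. So $\mathbf p^*$ is feasible, and $J(\mathbf p^*)=\Gamma$.

*Step 4: optimality.* In any staircase, raising the prices below $z$ to $z$ weakly raises $J$ and leaves $S_z$ unchanged. So (11) gives $J+\delta\lambda S_z\le\Gamma$ for all staircases. Every feasible lottery therefore has $\mathbb EJ\le\Gamma$. ∎

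## D. Proof of Proposition 2

Write $p_0=\frac12-a$, $x=D(p_1)$, and $z=\frac12-y$. The first term of (4) equals $(y-a)^+(y+a-x)$, and the remaining sum lies in $[0,\beta x]$.

Consider a feasible single staircase. If $x>2a$, the constraint at $y=x/2$ gives
$$\frac x2-a\le\sqrt{\beta x}\le\frac x4+\beta .$$
In all cases, then, $x\le4|a|+4\beta$. Hence
$$J\le\frac\delta4-\delta a^2+\beta x\le\frac\delta4+4\beta^2\Big(1+\frac1\delta\Big).$$

Now let $\beta\le1/16$ and $a=\sqrt\beta/4$. Use the staircase $(\frac12-a,\frac34,\frac34,\dots)$ with probability $2\sqrt\beta$, and $(\frac12,1,1,\dots)$ otherwise. For all $y\ge0$,
$$\mathbb ES_z\ge\frac{y^2}2-2a(y-a)^+\ge0 .$$
So this lottery is feasible. Its revenue is at least $\delta/4+\beta^{3/2}/4$, which exceeds the single-staircase bound for small $\beta$. ∎
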